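\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{{\large\it On Spaces of coloured Graphs}\\[0.2cm] What Lie Algebras do not see}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For links and string links with $k\geq2$ components it is shown that Lie
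algebras supply only a vanishing fraction of the independent Vassiliev
invariants.\\
String links have at least $(1-o(1))\,k^{m-1}/12$ primitive invariants of
degree $m$, while all finite-dimensional metric Lie algebras together yield
$O(k^m m^{-1+1/k})$. Links have at least $\exp(c\,m^{2/3})$ algebraically
independent weight systems of degree $\leq m$, while Lie algebras with
representations yield at most $\exp(C\sqrt m)$. In particular, the square root
law that has been proposed for knots fails as soon as there is a second
component.
\end{abstract}

\addtocounter{section}{-1}
\section{Definitions and former results}

All vector spaces are complex. The letters $c$ and $C$ denote positive
constants that depend only on the number $k$ of colours.

A {\sl diagram} is a finite graph with univalent and trivalent vertices. The
half-edges at each trivalent vertex are cyclically ordered. The univalent
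vertices are called {\sl legs} and carry colours from $\{1,\dots,k\}$. Every
component must have a leg. The {\sl degree} is half the number of vertices, so
a connected diagram with $u$ legs and $g$ {\sl loops} (first Betti number $g$)
has degree $g-1+u$. A component without trivalent vertices is a {\sl strut}.

For four half-edges $p,q,r,s$ let $(pq|rs)$ denote two vertices that are joined
by an edge $e$ and have the cyclic orders $(p,q,e)$ and $(r,s,e)$. The relation
(AS) says that reversing one cyclic order changes the sign, and
\begin{equation}
(pq|rs)+(qr|ps)+(rp|qs)=0. \tag{IHX}
\end{equation}

\begin{definition}
$\cB_m(k)$ is the span of the diagrams of degree $m$ modulo (AS) and (IHX), and
$\cP_m(k)$ is the subspace spanned by connected diagrams.
\end{definition}

\noindent
With the disjoint union as product, $\cB(k)=\bigoplus_m\cB_m(k)$ is the symmetric
algebra of $\cP(k)=\bigoplus_m\cP_m(k)$. The space $\cP_m(1)$ is the sum over
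$u\geq1$ of the spaces $\cB_m^{\,u}$ studied by Kneissler in \cite{cc3}.

\begin{definition}
Let $E$ be a diagram with one additional uncoloured leg $*$, and fix a colour.
The {\sl link relation} $R(E)$ is the sum, over all legs of this colour, of the
diagrams in which $*$ is attached next to that leg, always from the same side.
Put $\cW_m(k):=\cB_m(k)^*$, and let $\cW_m^\circ(k)$ be the subspace of
functionals that vanish on all link relations. The elements of these spaces are
called {\sl weight systems}.
\end{definition}

\noindent
We identify $W\in\cW_m(k)$ with the polynomial function
$p\mapsto W\big((\exp p)_m\big)$ on $\cP(k)$, where the index selects the part
of degree $m$. This makes $\bigoplus_m\cW_m(k)$ the polynomial algebra generated
by the spaces $\cP_m(k)^*$.

A {\sl metric Lie algebra} $\g$ is a finite-dimensional Lie algebra with a
non-degenerate invariant symmetric form. Given $X_1,\dots,X_k\in\g$, we put
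$X_i$ on the legs of colour $i$, the form $([\,\cdot\,,\cdot\,],\cdot\,)$ on the
trivalent vertices, and contract along the edges. This gives an invariant
polynomial $W_\g(D)(X_1,\dots,X_k)$, which is multiplicative in $D$. Up to the
Poincar\'e--Birkhoff--Witt isomorphism, $W_\g$ is the universal weight system
with values in $U(\g)^{\otimes k}$, see \cite{BN,CDM}. Taking traces in
finite-dimensional representations $V_1,\dots,V_k$ gives a weight system for
links. It is the contraction of $W_\g(D)$ with the invariant power series
$\tr_{V_i}e^{X}$, one for each colour.

\begin{definition}
Let $\g$ run through all metric Lie algebras.
\begin{itemize}
\item $\cL_m(k)\subset\cW_m(k)$ is spanned by all functionals
$D\mapsto W_\g(D)(X_1,\dots,X_k)$.
\item $\cL_m^{\pr}(k)\subset\cP_m(k)^*$ consists of the restrictions of the
elements of $\cL_m(k)$ to $\cP_m(k)$.
\item $\cL_m^\circ(k)\subset\cW_m^\circ(k)$ is spanned by the weight systems of
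all tuples $(\g,V_1,\dots,V_k)$.
\end{itemize}
\end{definition}

\noindent
The following known facts will be used.

\addtocounter{theorem}{-1}
\begin{theorem}\label{former}
\begin{itemize}
\item[a)] {\rm(\cite{Ko,BN,LM}; for link relations see \cite{BGRT}.)}
$\cW_m(k)$ is the space of Vassiliev invariants of degree $\leq m$ of framed
string links with $k$ strands, modulo those of lower degree. $\cW^\circ_m(k)$ is
the corresponding space for framed oriented links with $k$ numbered components.
The product of invariants induces the product of polynomial functions.
\item[b)] {\rm(\cite{BN,CDM}.)} Let $\g$ be $\gl_N$, $\mathfrak{so}_N$ or
$\mathfrak{sp}_N$ with the trace form. For a connected diagram $D$ with $g$ loops
and $u$ legs, $W_\g(D)$ is a linear combination of products of at most $g+1$
traces of (possibly empty) words in $X_1,\dots,X_k$, of total length $u$. The
coefficients depend only on $D$ and on the family, not on $N$.
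\item[c)] {\rm(\cite{HC,IZ}.)} Let $X,Y$ be Hermitian $N\times N$ matrices with
simple eigenvalues $x_i$ and $y_i$, and let $\Delta$ denote the Vandermonde
product. With a constant $\kappa_N\neq0$,
$$\int_{U(N)}e^{\ell\tr(XUYU^{-1})}\,dU\;=\;
\frac{\kappa_N\,\ell^{-N(N-1)/2}}{\Delta(x)\Delta(y)}
\sum_{\sigma\in S_N}\sgn(\sigma)\,e^{\ell\sum_ix_iy_{\sigma(i)}}.$$
\end{itemize}
\end{theorem}

\section{Introduction}

Two questions stand behind the study of these spaces in \cite{cc1,cc2,cc3}: how
many Vassiliev invariants are there, and how many of them come from Lie
algebras?

For knots, Kneissler \cite{Kn} found that $\gl$ and $\mathfrak{so}$ give all
invariants up to degree $12$. Bar-Natan \cite{BN} had conjectured that Lie
algebras suffice in every degree. Vogel \cite{Vo} disproved this with the help of
his algebra $\Lambda$ and the superalgebra $D(2,1;\alpha)$, and Lieberum
\cite{Li} refined the result. However, that superalgebra supplies only
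polynomially many primitive weight systems in degree $m$. By a theorem of
Dasbach \cite{Da}, $\gl_N$ supplies more than $e^{a\sqrt m}$ for every
$a<\pi\sqrt{2/3}$ and large $m$, a rate that had been proposed by Kontsevich
\cite{Ko}. For pure braids, $\gl_N$ and cabling give all Vassiliev invariants
\cite{BN2}. So the known examples leave room for the belief that Bar-Natan's
conjecture is true asymptotically.

We show that this belief is wrong whenever there are at least two components.
The reasons are different for string links and for links, and neither uses
superalgebras or a computer.

\subsection{Two loops}

The legs along an edge of a diagram can be read as a holonomy in a free
nilpotent group, as for the beaded graphs of \cite{GL}. A weight system on
diagrams with two loops is then a conjugation invariant function of two group
elements, subject only to the twelve symmetries of the theta graph. A classical
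Lie algebra gives much more special functions: they depend only on the separate
conjugacy classes of the boundary curves of a thickened graph. The difference
amounts to a factor of nearly $m$, and we shall see that all other loop numbers
together cannot make up for it.

The part played by the theta graph is known, see \cite{CCTW} for one colour and
\cite{BCGY} for distinct colours. Our count at two loops is essentially an Euler
characteristic of the kind computed in \cite{ST}. We include a direct proof. What
is new is the comparison with all Lie algebras.

\subsection{Commuting legs}

On a closed link, a simple Lie algebra sees one invariant polynomial for each
component. Its weight systems are therefore counted by tuples of ordinary
partitions. On a string link with two strands we may instead evaluate at two
commuting matrices. This is counted by partitions of vectors in the plane, which
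are far more numerous.

These evaluations do not respect the link relations. We repair them by a finite
stationary phase expansion in the inverse of the linking number, and then clear
the denominator. Expansions of this kind around abelian connections were
introduced by Rozansky \cite{Ro}. The point here is that clearing the denominator
only triples the degree.

\section{Results}

\begin{theorem}\label{theo1}
Let $k\geq2$.
\begin{itemize}
\item[a)] The diagrams with two loops span a subspace of $\cP_m(k)$ of dimension
at least $k^{m-1}/12-Cm\,k^{m/2}$.
\item[b)] $\dim\cL_m^{\pr}(k)\;\leq\;C\,k^m\,m^{-1+1/k}$.
\end{itemize}
Hence the elements of $\cP_m(k)$ that vanish for every metric Lie algebra form a
subspace of dimension $\big(1-O(m^{-1+1/k})\big)\dim\cP_m(k)$.
\end{theorem}

\noindent
For closed links there is no notion of primitive invariant, so we count
algebraically independent weight systems instead. For knots, the number of those
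of degree $\leq m$ is $\sum_{n\leq m}\dim\cP_n(1)$.

\begin{theorem}\label{theo2}
Let $k\geq2$.
\begin{itemize}
\item[a)] For large $n$, the space $\cW^\circ_{3n}(k)$ contains at least
$\exp(c\,n^{2/3})$ algebraically independent elements.
\item[b)] All spaces $\cL^\circ_m(k)$ lie in a graded subalgebra that has at most
$\exp(C\sqrt n)$ generators in each degree $n$.
\end{itemize}
Hence there are at least $\exp(c\,m^{2/3})$ algebraically independent weight
systems for links of degree $\leq m$, and at most $\exp(C\sqrt m)$ that come from
Lie algebras.
\end{theorem}

\subsection{Dimensions of the full spaces}

\begin{corollary}\label{cor}
For $k\geq2$ and large $m$,
\begin{align*}
\dim\cW_m(k)&\;\geq\;k^m\exp(c\sqrt m), &
\dim\cL_m(k)&\;\leq\;k^m\exp\big(C\,m^{1/(k+1)}\big),\\
\dim\cW^\circ_m(k)&\;\geq\;\exp\big(c\,m/\sqrt{\log m}\,\big), &
\dim\cL^\circ_m(k)&\;\leq\;\exp(C\,m/\log m).
\end{align*}
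\end{corollary}

\begin{proof}
We count monomials, as in \cite[\S14.5]{CDM}. Suppose that a graded commutative
algebra has $a_n$ generators in degree $n$. For $0<z<1$, its part of degree $m$
has dimension at most
$$z^{-m}\prod_n(1-z^n)^{-a_n}\;\leq\;z^{-m}\exp\Big(\frac1{1-z}\sum_na_nz^n\Big).$$
Since $W_\g$ is multiplicative, $\cL_m(k)$ lies in the algebra generated by the
$\cL_n^{\pr}(k)$. For $z=e^{-\varepsilon}/k$ the last sum is
$O(\varepsilon^{-1/k})$, and we choose $\varepsilon=m^{-k/(k+1)}$. For links we
take $z=e^{-\varepsilon}$ and use
$C\sqrt n\leq\varepsilon n/2+C^2/(2\varepsilon)$. With $\varepsilon=C^2/\log m$,
the logarithm of the bound is $C^2m/\log m+O(\sqrt m\,\log^2m)$.

By Theorem \ref{theo1} there are $\delta>0$ and $n_0$ with
$\dim\cP_n(k)\geq\delta k^n$ for $n\geq n_0$. Let
$r=\lfloor\frac12\sqrt{\delta m}\rfloor$. For large $m$ there are at least
$(m/2r)^{r-1}$ ways to write $m$ as an ordered sum of $r$ numbers $\geq n_0$. So
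the number of monomials with $r$ factors is at least
$\delta^rk^m(m/2r)^{r-1}/r!\geq\delta\,2^{r-1}k^m$.

By Theorem \ref{theo2} there are $m^2$ algebraically independent weight systems
for links in some degree $j=O((\log m)^{3/2})$. We multiply
$r=\lfloor m/j\rfloor$ distinct ones, and fill up the degree with a power of a
linking number. This gives $\binom{m^2}{r}\geq m^r$ linearly independent
elements.
\end{proof}

\subsection{Scope of the results}

\begin{remark}
The elements in Theorem \ref{theo1} are not explained by the action of
$\Lambda$. At two loops, the only multiples by elements of positive degree are
$t$ times diagrams with one loop. They span a space of dimension $O(k^m/m)$. So
the main term $k^{m-1}/12$ survives in the coloured quotients $\hat B$ of
\cite{cc1}.
\end{remark}

\begin{remark}
The two theorems are of different strength. The diagrams in Theorem \ref{theo1}
are invisible to the universal weight system of every metric Lie algebra. The
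weight systems in Theorem \ref{theo2} are built from the $\gl_N$ weight system of
a {\sl string} link. Their number shows that nearly all of them cannot be
obtained from representations placed on the closed link.
\end{remark}

\begin{remark}
We do not settle either question for knots, and the conjectures of \cite{cc3} are
not affected. Both constructions need a second colour. With one colour the free
Lie algebra is abelian, and the partitions of vectors become ordinary partitions.
General Lie superalgebras are not treated either.
\end{remark}

\section{Proof of Theorem \ref{theo1}}

The {\sl core} of a connected graph with at least two loops is what remains when
all attached trees are pruned and the resulting bivalent vertices are forgotten.
For a diagram with two loops, the core is the theta graph or the dumbbell.

\subsection{Symmetric functions of three group elements}

Fix $u=m-1\geq1$. Let $\f=\f_1\oplus\dots\oplus\f_u$ be the free Lie algebra on
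$x_1,\dots,x_k$ modulo the terms of degree $>u$, and let $F=\exp\f$ be the
corresponding unipotent group. A coordinate on $\f_n$ is given the {\sl weight}
$n$. Put
$$Z:=\{(\xi_1,\xi_2,\xi_3)\in\f^3\mid\xi_1+\xi_2+\xi_3=0\}.$$
The group $G=S_3\times\{\pm1\}$ acts on $Z$ by permutations and a common sign. Let
$A_n$ be the space of $G$-invariant polynomials of weight $n$ on $Z$. Let
$A_u^F\subset A_u$ consist of those that are also invariant under simultaneous
conjugation.

For $g_1,g_2,g_3\in F$ there is a unique $h\in F$ with
$\sum_i\log(h^{-1}g_i)=0$. Indeed, multiplying $h$ by $\exp\zeta$ with
$\zeta\in\f_n$ changes the sum by $-3\zeta$ plus terms of higher degree, so the
equation can be solved degree by degree. The solution depends polynomially on the
$g_i$. For $f\in A_u^F$ we put
$$\Phi(g_1,g_2,g_3):=f\big(\log(h^{-1}g_1),\,\log(h^{-1}g_2),\,\log(h^{-1}g_3)\big).$$

\begin{lemma}\label{lemPhi}
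$\Phi$ is a polynomial of weight $u$. It does not change if the $g_i$ are permuted,
if all $g_i$ are replaced by $ag_ib$, or if all $g_i$ are inverted. It determines
$f$.
\end{lemma}

\begin{proof}
The construction commutes with the scaling automorphisms of $\f$ and with
permutations. For $(ag_ib)$ the element $h$ is replaced by $ahb$, so the logarithms
$\xi_i=\log(h^{-1}g_i)$ become $\Ad_b^{-1}\xi_i$. For $(g_i^{-1})$ it is replaced by
$h^{-1}$, so they become $-\Ad_h\xi_i$. Finally
$f(\xi_1,\xi_2,\xi_3)=\Phi(e^{\xi_1},e^{\xi_2},e^{\xi_3})$ on $Z$.
\end{proof}

\subsection{The weight system of $f$}

A {\sl connection} on a core assigns an element of $F$ to each directed edge, and
the inverse element to the opposite direction. A {\sl gauge transformation} at a
vertex multiplies the elements of all outgoing edges from the left by the same
factor. For a core with cyclic orders and a connection we define a number $V$.

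For the theta graph, direct the three edges from one vertex to the other and let
$g_1,g_2,g_3$ be their elements. Put $V=\Phi(g_1,g_2,g_3)$ if the two cyclic orders
of the edges are opposite, and $V=-\Phi(g_1,g_2,g_3)$ if they agree.

For the dumbbell, use a gauge transformation to make the element of the bridge
trivial. Direct each loop so that the cyclic order at its vertex is (start of the
loop, end of the loop, bridge). If $a$ and $b$ are the elements of the loops, put
\begin{equation}\label{dumb}
V=\Phi(a^{-1},b,1)-\Phi(a,b,1).
\end{equation}
By Lemma \ref{lemPhi} this expression is invariant under simultaneous conjugation,
is symmetric in $a$ and $b$, and changes sign if one of them is inverted. So in
both cases $V$ is well defined, gauge invariant, and satisfies (AS).

Now let $D$ be a connected diagram with two loops and $u$ legs. Take commuting
variables $\varepsilon_1,\dots,\varepsilon_u$ with $\varepsilon_j^2=0$, and put
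$\varepsilon_jx_i$ on the $j$-th leg if it has colour $i$. Each attached tree
yields a Lie monomial $\xi$, by the rule that a vertex with cyclic order $(p,q,r)$
sends $[p,q]$ to $r$. To a directed edge of the core we assign the product of the
$e^{\pm\xi}$ over its trees, in the order in which they are met. The sign is $+$
if the cyclic order at the foot of the tree is (incoming, tree, outgoing). This is
a connection. Let $W_f(D)$ be the coefficient of
$\varepsilon_1\cdots\varepsilon_u$ in $V$.

\begin{lemma}\label{lemW}
$W_f$ satisfies (AS) and (IHX), and the map $f\mapsto W_f$ is injective.
\end{lemma}

\begin{proof}
The coefficient is linear in each $\xi$, so (AS) holds at all vertices. For an
(IHX) relation, contract the middle edge. The cases are distinguished by the number
of half-edges at the new tetravalent vertex that survive the pruning.

{\sl None.} The relation is the Jacobi identity in $\f$.

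{\sl Two.} The three diagrams have $e^\xi e^\eta$, $e^\eta e^\xi$ and
$e^{[\xi,\eta]}$ at the same place of the core. As $\varepsilon_j^2=0$, we have
$e^\xi e^\eta=e^\eta e^\xi e^{[\xi,\eta]}$. So the difference of the first two values
is the derivative in the direction $[\xi,\eta]$, which is the third value.

{\sl Three.} The relation is the sum of the three ways of attaching a tree $\xi$
next to a vertex of the core. Its value is the derivative of $V$ along a gauge
transformation, which is zero.

{\sl Four.} The core of the contracted graph is a figure eight. Let $a,b$ be the
elements of its loops, $a^+,b^+$ their first and $a^-,b^-$ their last half-edges.
The relation reads
$$(a^+a^-|b^+b^-)+(a^-b^+|a^+b^-)+(b^+a^+|a^-b^-)=0.$$
The first term is a dumbbell. The other two are theta graphs with the values
$-\Phi(a^{-1},b,1)$ and $\Phi(a,b,1)$. The sum vanishes by (\ref{dumb}).

For injectivity, consider theta graphs with single legs on two edges and nothing
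on the third. Words in the $x_i$ span the enveloping algebra of $\f$. Hence the
values of $W_f$ on these diagrams determine all Taylor coefficients of weight $u$
of $\Phi(a,b,1)$ at $a=b=1$. If they vanish, then $\Phi=0$ and $f=0$ by Lemma
\ref{lemPhi}.
\end{proof}

\subsection{The lower bound}

A polynomial in $A_u$ lies in $A_u^F$ if and only if it is annihilated by the $k$
derivations that are induced by $\ad x_1,\dots,\ad x_k$. These commute with $G$ and
lower the weight by one. Thus
$$\dim A_u^F\;\geq\;\dim A_u-k\dim A_{u-1}.$$
As a representation of $G$ we have $Z=\f\otimes\C^2$, where $G$ acts on $\C^2$ as
the symmetry group of a regular hexagon. By Molien's formula, modulo $z^{u+1}$,
$$\sum_n\dim A_n\,z^n=\frac1{12}\sum_{\gamma\in G}\;\prod_n
\det(1-z^n\gamma)^{-\dim\f_n}.$$
For the identity, the rotation by $\pi$, the two rotations of order $3$, the two of
order $6$, and the six reflections, $\det(1-z\gamma)$ is equal to
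$$(1-z)^2,\qquad\frac{(1-z^2)^2}{(1-z)^2},\qquad\frac{1-z^3}{1-z},\qquad
\frac{(1-z)(1-z^6)}{(1-z^2)(1-z^3)},\qquad1-z^2.$$
We insert Witt's identity $\prod_n(1-z^{jn})^{\dim\f_n}\equiv1-kz^j$. It follows
that $\dim A_u^F$ is at least the coefficient of $z^u$ in
$$\frac1{12}\left(\frac1{1-kz}+\frac{(1-kz)^3}{(1-kz^2)^2}
+\frac{2(1-kz)^2}{1-kz^3}+\frac{2(1-kz^2)(1-kz^3)}{1-kz^6}
+\frac{6(1-kz)}{1-kz^2}\right).$$
This coefficient is $k^u/12+O(u\,k^{u/2})$. Together with Lemma \ref{lemW}, this
proves part a).

\subsection{Reduction to simple Lie algebras}

The relations preserve the number of loops, so the loop numbers may be treated
separately. Let $\nu_n$ be the number of cyclic words of length $n$ in $k$ letters.
Then $\nu_0=1$, and $\nu_n=k^n/n+O(k^{n/2})$.

By (IHX), the diagrams of degree $m$ with one loop are spanned by wheels with $m$
legs. So they span a space of dimension at most $\nu_m$. A tree of degree $m$ is
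given by the colour of one leg and a Lie monomial of degree $m$. So the trees span
a space of dimension at most $k\nu_m$. Both numbers are $O(k^m/m)$, which is within
the asserted bound.

For the remaining diagrams we need the following lemma. A statement of this kind
for graphs without legs is in \cite{Sch}.

\begin{lemma}\label{lemred}
On connected diagrams with at least two loops, every functional
$W_\g(\,\cdot\,)(X_1,\dots,X_k)$ is a sum of such functionals for simple Lie
algebras.
\end{lemma}

\begin{proof}
The value is a contraction along the core, in which each edge carries a
non-commutative polynomial in the operators $\delta_i=\ad X_i$. This makes sense for
arbitrary skew derivations $\delta_i$, and we prove the claim in that generality by
induction on $\dim\g$.

Suppose that $I\neq0$ is an isotropic ideal that is stable under the $\delta_i$.
Then $I^\perp$ is a stable ideal, and $[I,I^\perp]=0$ by invariance of the form.
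Choose a decomposition $\g=I\oplus\mathfrak a\oplus\mathfrak d$ with $\mathfrak d$
isotropic and $\mathfrak a=(I\oplus\mathfrak d)^\perp$. Give the three summands the
levels $1,0,-1$, and expand the contraction by choosing a summand for each
half-edge. The inverse of the form has level $0$, and the $\delta_i$ do not lower
levels. So in a non-zero term, the levels at each edge add up to at least $0$.

If one half-edge at a vertex lies in $I$, the other two must lie in $\mathfrak d$. So
the levels at a vertex add up to a negative number, unless all three half-edges lie
in $\mathfrak a$. Comparing the two counts, only the term with all half-edges in
$\mathfrak a$ remains. It is the value for $I^\perp/I$, to which the induction
applies.

Now suppose that there is no such $I$. Let $\mathfrak r$ be the radical, and assume
that $[\g,\mathfrak r]\neq0$. The last non-zero term $J$ of the derived series of
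$[\g,\mathfrak r]$ is an abelian ideal that is stable under all derivations. The
ideal $[\g,J]$ is stable and isotropic, hence zero. So $J$ is central. Since
$J\subset[\g,\g]$, it is itself isotropic, a contradiction.

Therefore $\g$ is the orthogonal sum of its centre and of simple ideals. The
$\delta_i$ preserve these summands and are inner on the simple ones. The core is
connected and has vertices, so its value is the sum of the values for the simple
ideals.
\end{proof}

\subsection{The upper bound}

The form on a simple Lie algebra is unique up to a scalar. Rescaling it multiplies
$W_\g(D)$ by a factor that depends only on the degree and on the number of legs.
The counts below treat each number of legs separately, so we may fix the form.

For an exceptional Lie algebra, $W_\g(D)$ is a polynomial of degree $\leq m+1$ in at
most $248k$ variables. Its coefficients give only polynomially many functionals.
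For $\mathfrak{sl}_N$ we may use $\gl_N$, because the centre does not contribute to a
connected diagram with a trivalent vertex.

By Theorem \ref{former}b), the functionals of each classical family lie in a space
that is spanned by one functional for each product of traces. A product of $b$
traces of total length $u$ can occur only if $b+u\leq g+1+u=m+2$. Give a cyclic word
of length $n$ the size $n+1$. Then the number of possible products is at most the
number $s_m$ of multisets of cyclic words of total size $\leq m+2$. This is the
coefficient of $z^{m+2}$ in
$$S(z)=\frac1{1-z}\prod_{n\geq0}(1-z^{n+1})^{-\nu_n}.$$
Up to a function that is holomorphic for $|z|<k^{-1/2}$, the logarithm of $S(z)$ is
$\sum_{n\geq1}k^nz^{n+1}/n=-z\log(1-kz)$. So
$$S(z)=(1-kz)^{-z}\,H(z),$$
where $H$ is holomorphic in that disc. Since $k\geq2$, the disc contains $1/k$. The
function $S$ continues to the disc slit along $z\geq1/k$, and it is
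$O(|1-kz|^{-1/k})$ near $1/k$. Under these conditions the transfer theorem of
Flajolet and Odlyzko \cite{FO} gives $s_m=O(k^mm^{-1+1/k})$. This proves part b).
\qed

\section{Proof of Theorem \ref{theo2}}

For part a) it suffices to take $k=2$, since further components may be ignored. We
call the two colours $x$ and $y$, and write $s$ for the strut that carries both.

A diagram is {\sl strutless} if none of its components is a strut. The tree with
three legs vanishes by (AS), because two of its legs have the same colour. Every
larger tree, and every component with a loop, has at most $4/3$ legs per degree. So
for a non-zero strutless diagram $D$,
\begin{equation}\label{legs}
\#\{\text{legs of }D\}\;\leq\;\tfrac43\deg D.
\end{equation}

\subsection{A finite expansion}

Let $\g=\gl_N$ with the trace form. Fix real diagonal matrices $X$ and $Y$ with
strictly decreasing entries $x_i$ and $y_i$. For a strutless diagram $D$ put
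$P=W_\g(D)$ and
$$J_\ell(D):=\int_{U(N)}e^{\ell\tr(XUYU^{-1})}\,P(X,UYU^{-1})\,dU.$$

\begin{lemma}\label{lemI}
There are polynomials $Q_\sigma$ with
$$J_\ell(D)=\frac{\kappa_N\,\ell^{-N(N-1)/2}}{\Delta(x)\Delta(y)}
\sum_{\sigma\in S_N}\sgn(\sigma)\,e^{\ell\sum_ix_iy_{\sigma(i)}}\,Q_\sigma(1/\ell).$$
The polynomial $Q_{\rm id}(1/\ell)=\sum_jI_j(D)\,\ell^{-j}$ is determined by the
function $J_\ell(D)$. We have $I_0(D)=W_\g(D)(X,Y)$, and $I_j(D)=0$ unless
$0\leq j\leq\frac23\deg D$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{former}c) to a Hermitian matrix $X'$ near $X$. Its eigenvalues
$x_i(X')$ are analytic functions. The integral $J_\ell(D)$ is obtained by applying
the differential operator $P(X,\ell^{-1}\nabla_{X'})$ and then setting $X'=X$. This
gives the stated form, with $\deg Q_\sigma$ at most the number of legs of colour
$y$.

The constant term of $Q_{\rm id}$ arises when all derivatives fall on the
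exponential. The gradient of $\sum_ix_i(X')y_i$ at $X$ is $Y$, so this term is
$P(X,Y)$.

By the rearrangement inequality, the exponent for $\sigma={\rm id}$ is strictly
larger than all others. Hence $Q_{\rm id}$ is unique. Since $P$ is invariant, we may
conjugate $X$ instead of $Y$ in the integral and exchange the roles of the two
matrices. By uniqueness, $\deg Q_{\rm id}$ is also at most the number of legs of
colour $x$. So it is at most half the number of legs, and (\ref{legs}) finishes the
proof.
\end{proof}

\subsection{Weight systems for links}

For $n\geq1$ we define $\Theta_n\in\cW_{3n}(2)$. It vanishes on diagrams that contain
a strut with two equal colours. For strutless $D$ of degree $3n-a$ we put
$$\Theta_n(s^aD):=a!\;I_{2n-a}(D).$$

\begin{lemma}\label{lemlink}
$\Theta_n$ vanishes on all link relations.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider a relation $R(E)$ for the colour $x$. If $E$
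contains a strut with two equal colours, then each term of $R(E)$ contains one too
or vanishes by (AS).

Otherwise write $E=s^aE'$, where $E'$ has no strut except possibly one that
contains $*$. Let $B(E')$ be the diagram in which $*$ is attached to one new strut
$s$. Then
\begin{equation}\label{Leibniz}
R(s^aE')=s^aR(E')+a\,s^{a-1}B(E').
\end{equation}
Both $R(E')$ and $B(E')$ are strutless, and $\deg B(E')=\deg R(E')+1$.

Let $e_i$ and $e^i$ be dual bases of $\g$. Let $L_i$ be the derivative along the
vector field $X\mapsto[e_i,X]$, and let $E^i$ be the polynomial obtained from $E$ by
putting $e^i$ on the leg $*$. Then $W_\g(R(E))=\pm\sum_iL_iE^i$. The average of this
polynomial over the unitary orbit of $X$ is zero, by invariance of the Haar measure.

We multiply (\ref{Leibniz}) by $\ell^a/a!$, sum over $a$, and take this average. As
$W_\g(s)=\tr(XY)$, the result is $J_\ell(R(E'))+\ell\,J_\ell(B(E'))=0$. By Lemma
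\ref{lemI},
\begin{equation}\label{ward}
I_j(R(E'))+I_{j+1}(B(E'))=0\qquad\text{for all integers }j.
\end{equation}
Now let $R(E)$ have degree $3n$. For $a\geq1$, (\ref{Leibniz}) and (\ref{ward}) give
$$\Theta_n(R(E))=a!\,\big(I_{2n-a}(R(E'))+I_{2n-a+1}(B(E'))\big)=0.$$
For $a=0$ we get $\Theta_n(R(E))=I_{2n}(R(E'))=-I_{2n+1}(B(E'))$. This vanishes by
Lemma \ref{lemI}, because $B(E')$ has degree $3n+1$ and $2n+1>\frac23(3n+1)$.
\end{proof}

\noindent
Define $\Psi_n$ by
$$\sum_{n\geq1}\Psi_n\,z^n=\log\Big(1+\sum_{n\geq1}\Theta_n\,z^n\Big).$$
The weight systems for links form a subalgebra, so $\Psi_n\in\cW^\circ_{3n}(2)$.

We regard these weight systems as polynomial functions of $p\in\cP(2)$. Let $\ell$
now denote the coefficient of $s$ in $p$, and let $p'$ be the strutless part of $p$.
Then
$$\Theta_n=\sum_{a=0}^{2n}\ell^a\,I_{2n-a}\big((\exp p')_{3n-a}\big)
=\ell^{2n}I_0\big((\exp p')_n\big)+\text{lower powers of }\ell.$$
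Since $I_0$ is multiplicative, taking the logarithm gives for $n\geq2$
\begin{equation}\label{leading}
\Psi_n=\ell^{2n}\;W_{\gl_N}(p_n)(X,Y)+\text{lower powers of }\ell.
\end{equation}

Let $T_n\subset\cP_n(2)^*$ be the span of the functionals
$W_{\gl_N}(\,\cdot\,)(X,Y)$, for all $N$ and all diagonal $X,Y$. The pairs with
strictly decreasing real entries are Zariski dense, so we can choose a basis of
$T_n$ that comes from such pairs. The leading terms (\ref{leading}) of the
corresponding $\Psi_n$ are $\ell^{2n}$ times linearly independent linear forms that
do not involve $\ell$. They are algebraically independent, and hence so are these
$\Psi_n$. It remains to estimate $\dim T_n$.

\subsection{Planar graphs}

The next lemma is a two-colour version of the count behind the lower bounds of
\cite{Ko,Da}.

\begin{lemma}\label{lemT}
$\dim T_n\geq\exp(c\,n^{2/3})$ for large $n$.
\end{lemma}

\begin{proof}
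Put $u=2\lfloor n/4\rfloor$ and $b=n+2-u$, so that $b>u$. Let $\Gamma$ be the planar
graph of the prism with $b$ faces, with the cyclic orders given by the plane.
Attaching $u$ single legs to its edges gives diagrams $D$ of degree $b-2+u=n$.

We recall how $\gl_N$ evaluates such a diagram \cite{BN}. One sums over all ways of
reversing cyclic orders of $\Gamma$, with a sign for each reversal. Every choice
thickens $\Gamma$ to an oriented surface, and one sums over all labellings of its
boundary components by $1,\dots,N$. For diagonal $X$ and $Y$, a leg on an edge with
the labels $i$ and $j$ on its two sides contributes the factor $\pm(x_i-x_j)$ or
$\pm(y_i-y_j)$, according to its colour.

Take $b$ points $z_1,\dots,z_b\in\C^2$. Choose $X$ and $Y$ so that $z_i$ occurs $M_i$
times among the pairs of diagonal entries. Then $W_{\gl_N}(D)(X,Y)$ is a polynomial
in $M_1,\dots,M_b$. The coefficient of $M_1\cdots M_b$ is the value at $D$ of a
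functional in $T_n$.

Only surfaces with $b$ boundary components contribute to this coefficient, and these
are the planar ones. As $\Gamma$ is $3$-connected, there are exactly two by Whitney's
theorem: the given one and its mirror image. They contribute equally, since $u$ and
the number of vertices of $\Gamma$ are even. So the coefficient is
$$2\sum_{\sigma\in S_b}f_D(z_{\sigma(1)},\dots,z_{\sigma(b)}),$$
where $f_D$ is the product of the factors of the legs when the $i$-th face carries
$z_i$.

The dual graph of $\Gamma$ is connected. Hence the $f_D$ span all homogeneous
polynomials of degree $u$ in $z_1,\dots,z_b$ that are invariant under simultaneous
translation. So $\dim T_n$ is at least the dimension of the space of symmetric
polynomials of this kind.

Let $p_{ij}$ be the power sum of bidegree $(i,j)$ of the $b$ points. Let $\bar p_{ij}$
be the same sum after the centre of mass has been moved to the origin. The monomials
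of degree $\leq b$ in the $p_{ij}$ with $i+j\geq1$ are linearly independent, being
triangular with respect to the monomial symmetric functions. For $i+j\geq2$, the
polynomial $\bar p_{ij}$ is $p_{ij}$ plus monomials that contain $p_{10}$ or $p_{01}$.
So the monomials of degree $u$ in the $\bar p_{ij}$ with $i+j\geq2$ are linearly
independent, too.

Let $r=\lfloor(u/2)^{1/3}\rfloor$. For each $j=1,\dots,r$ choose $j$ of the $2j$
elements $\bar p_{i,2j-i}$ with $i\geq1$. The product of the chosen elements has the
even degree $\sum_j2j^2\leq2r^3\leq u$. We fill it up to degree $u$ with a power of
$\bar p_{02}$. This gives $\prod_j\binom{2j}j\geq2^{r(r+1)/2}$ different monomials.
\end{proof}

\noindent
This proves part a).

\subsection{The upper bound}

Consider the weight system of $(\g,V_1,\dots,V_k)$ on chord diagrams. It is a sum of
products of traces, so we may assume that the $V_i$ are irreducible. The image of
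$\g$ in $\bigoplus_i\gl(V_i)$ then has a faithful semisimple representation, so it is
reductive. The tensor carried by a chord maps to an invariant symmetric tensor of
this image. Such a tensor is a sum of a central tensor and of multiples of the
Casimir tensors of the simple factors.

Each $V_i$ is a tensor product of representations of the simple factors, and the
centre acts on it by scalars. Therefore the weight system, taken in all degrees
together, is a product of rescaled weight systems of simple Lie algebras and of the
exponential of a weight system of degree $1$. So it suffices to show that the simple
Lie algebras span a space of dimension at most $\exp(C\sqrt n)$ in degree $n$.

A diagram of degree $n$ has at most $2n$ legs. For simple $\g$, the weight systems of
all representations are thus combinations of the contractions of $W_\g(D)$ with $k$
invariant polynomials of degree $\leq2n$. The ring of invariant polynomials has at
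most two generators in each degree. By the usual bound for the number of partitions,
a single $\g$ contributes a space of dimension at most $\exp(C\sqrt n)$. There are
only $O(n)$ simple Lie algebras of rank $\leq2n+8$.

All others are classical, and their invariants of degree $\leq2n$ are spanned by
products of the $\tr X^j$. Fix one of the families $\mathfrak{sl}_N$,
$\mathfrak{so}_N$, $\mathfrak{sp}_N$ and $k$ such products; there are at most
$\exp(C\sqrt n)$ choices. We expand the contraction in matrix indices. Each of the
$O(n)$ closed index loops gives a factor $N$, and each of the $O(n)$ edges gives at
most one factor $1/N$. So the result is a Laurent polynomial in $N$ with $O(n)$
terms. As $N$ varies, these functionals span a space of dimension $O(n)$. Adding up
and enlarging $C$ proves part b).
\qed

\end{document}
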